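\documentclass[12pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\logit}{logit}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bar{\epsilon}}
\begin{document}
\title{The Feedback Capacity of $(1,\infty)$-RLL Input-Constrained Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Memoryless channels with a binary input, an arbitrary output alphabet and noiseless feedback are studied under the $(1,\infty)$-RLL constraint, which forbids consecutive ones. The feedback capacity was known for the erasure channel and for binary outputs. We determine it for every such channel, including the binary-input Gaussian channel. It equals $\max_p I(B;Y^{\tau_p})/\E\tau_p$, where $B\sim\mathrm{Ber}(p)$ is sent as $B,1-B,B,\dots$ until the first time $\tau_p$ at which the last input is zero with posterior probability at least $p$. An explicit variable-length scheme achieves this rate, with zero error whenever the two output laws are not mutually absolutely continuous. For finite alphabets, a Euclid-type algorithm characterizes when the optimal input has finitely many states. This always happens with three outputs and can fail with four. Finally, we show that the expression reported as the feedback capacity of the $(d,\infty)$-RLL erasure channel is incorrect for every $d\ge3$, unless the erasure probability is close to one. We determine exactly when it is correct, and find a range of erasure probabilities in which no finite-state input is optimal.
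\end{abstract}

\section{Introduction}
An input constraint gives memory to a memoryless channel, and the single-letter capacity formula no longer applies. With feedback, the capacity is the optimal average reward of a dynamic program (DP) whose state is the belief of the decoder \cite{Yang,Trapdoor}. The state space is a continuum, and few of these programs have been solved.

We consider the $(d,\infty)$-runlength limited (RLL) constraint, under which each one is followed by at least $d$ zeros. For $d=1$, Sabag, Permuter and Kashyap \cite{SPK} proved that the binary erasure channel (BEC) with erasure probability $\eps$ has feedback capacity
\begin{equation}\label{eq:spk}
\max_{0\le p\le\frac12}\frac{H_b(p)}{p+\frac1{1-\eps}},
\end{equation}
and gave a zero-error scheme that achieves it. They later solved all channels with binary outputs \cite{BIBO}. Peled, Sabag and Permuter \cite{Peled} solved the BEC under the $(0,k)$-RLL constraint. For the $(d,\infty)$-RLL BEC, Rameshwar and Kashyap derived bounds in \cite{RK21} and stated a $(d+1)$-parameter capacity formula in \cite{RK22}.

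These solutions rest on a finite description of the optimal input. Graph-based bounds \cite{SPP,SHP} make this approach systematic: one looks for a finite graph, called a $Q$-graph, on which an upper and a lower bound meet. It is not clear how to proceed in this way when the output alphabet is large or continuous.

Our main result extends \eqref{eq:spk} to every binary-input memoryless channel. Concavity forces the optimal policy to be a threshold rule, as it is in \cite{SPK,BIBO}. Whenever the threshold cannot be met, the rule complements the previous input. Transmission therefore splits into sequential tests, in the sense of Wald \cite{Wald}, between two alternating sequences. The capacity is the information per channel use of such a test, maximized over one parameter. No finite description is needed, and we show that already with four outputs there may be none.

It is natural to ask next for a formula that covers all $d$. We show that the formula of \cite{RK22}, although a valid upper bound, exceeds the capacity for every $d\ge3$ and all $0<\eps\le1-2/(d^2\ln d)$. We give a necessary and sufficient condition for its validity. We also show that no choice of a larger finite graph can repair it for all $\eps$.

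Several tools are borrowed. Concavity of the value function is classical in partially observed control \cite{Astrom} and was used for feedback capacity in \cite{Trapdoor}. The vanishing-discount method is surveyed in \cite{Survey}. Our scheme combines posterior partitioning \cite{Horstein,BIBO,NJW} with a confirmation phase \cite{Burnashev}. The Euclid-type reduction is a real-valued version of one for words with several periods \cite{TZ,Holub}.

Section \ref{sec:def} defines the problem and Section \ref{sec:main} states the results. Section \ref{sec:dp} expresses the capacity through policies. Section \ref{sec:sol} solves the Bellman equation for $d=1$, and Section \ref{sec:code} derives the coding scheme. Section \ref{sec:finite} treats finite-state optimality and Section \ref{sec:bec} treats the BEC with $d\ge3$. Section \ref{sec:con} concludes.

\section{Notation and Problem Definition}\label{sec:def}
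Logarithms are natural and rates are in nats. We write $\bar\alpha=1-\alpha$, $\logit\alpha=\ln(\alpha/\bar\alpha)$ and $Y^n=(Y_1,\dots,Y_n)$. The binary entropy function is $H_b$.

A channel is a pair of probability measures $W_0\ne W_1$ on a measurable space $\mathcal Y$, with densities $w_0,w_1$ relative to a measure $\mu$. Given $X_t=x$ and the entire past, $Y_t$ has law $W_x$. Define
\[
\ell=\ln\frac{w_1}{w_0}\in[-\infty,\infty],\qquad Z=\int\sqrt{w_0w_1}\,d\mu<1 .
\]
For an input $X\sim\mathrm{Ber}(\delta)$, the output density and the posterior probability of $X=0$ are
\[
q_\delta=\bar\delta w_0+\delta w_1,\qquad z(\delta,y)=\frac{\bar\delta w_0(y)}{q_\delta(y)} .
\]
The mutual information
\begin{equation}\label{eq:I}
I(\delta)=H_b(\delta)-\int q_\delta(y)H_b(z(\delta,y))\,d\mu(y)
\end{equation}
is continuous and strictly concave on $[0,1]$, differentiable on $(0,1)$, and satisfies $0\le I\le H_b$.

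\begin{definition}
A \emph{feedback code} of length $n$ consists of encoding maps $x_t=f_t(m,y^{t-1})\in\{0,1\}$ and a decoding map on $\mathcal Y^n$. For every message and output sequence, any two ones must be separated by at least $d$ zeros. The \emph{feedback capacity} $C_d$ is the supremum of the rates achievable with a uniform message $M$ and vanishing error probability.
\end{definition}

For an input process, let $\delta_t=\Pr(X_t=1\mid Y^{t-1})$. We call the input \emph{finite-state} if all $\delta_t$ take values in one finite set.

When $\mathcal Y$ is finite, a \emph{$Q$-graph} is a finite set $\mathcal Q$ with an update rule $Q_t=g(Q_{t-1},Y_t)$. Let $S$ denote the last $d$ inputs. The \emph{$Q$-graph bound} on $C_d$, in the convex form of \cite{SHP}, is the maximum of $I(X;Y|Q)$ over those laws of $(S,Q,X)$ that obey the constraint and give $(S,Q)$ the same law before and after a channel use.

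\section{Main Results}\label{sec:main}
Fix $p\in(0,1)$. In the \emph{alternating test}, a bit $B\sim\mathrm{Ber}(p)$ is sent as $B,\bar B,B,\bar B,\dots$. Put
\[
z_t=\Pr(X_t=0\mid Y^t),\qquad \tau_p=\min\{t\ge1:z_t\ge p\}.
\]
Thus $z_1=z(p,Y_1)$ and $z_{t+1}=z(z_t,Y_{t+1})$.

\begin{theorem}\label{thm:main}
The feedback capacity of every binary-input memoryless channel under the $(1,\infty)$-RLL constraint is
\begin{equation}\label{eq:main}
C_1=\max_{0<p<1}R(p),\qquad R(p)=\frac{I(B;Y^{\tau_p})}{\E\tau_p}=\frac{H_b(p)-\E H_b(z_{\tau_p})}{\E\tau_p}.
\end{equation}
The deterministic variable-length scheme of Algorithm \ref{alg:code} achieves $C_1$. It does so with zero error if $W_0$ and $W_1$ are not mutually absolutely continuous.
\end{theorem}

By \eqref{eq:I} and telescoping, the formula can also be written as
\begin{equation}\label{eq:series}
R(p)=\frac{I(p)+\sum_{n\ge1}\E\big[I(z_n)\mathbf 1\{\tau_p>n\}\big]}{1+\sum_{n\ge1}\Pr(\tau_p>n)} .
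\end{equation}
The next lemma shows that both series converge geometrically, and locates the maximum.

\begin{lemma}\label{lem:prop}
The following hold.
\begin{enumerate}
\item[(a)] $\Pr(\tau_p>n+1)\le\sqrt{p/\bar p}\,Z^n$ for $n\ge1$. This remains true if $B$ has any other prior.
\item[(b)] $R$ has a unique maximizer $p^*$, which satisfies $I(p^*)\ge C_1$ and $I'(p^*)\ge0$. In particular, $p^*\le\frac12$ for symmetric channels.
\item[(c)] If $\mathcal Y$ is finite, some output satisfies $\ell(y)\le-2\logit p^*$.
\end{enumerate}
\end{lemma}

For the BEC and $p\le\frac12$, the test takes two steps if the first output is a one, and one step otherwise. Then \eqref{eq:series} gives $R(p)=\beps H_b(p)/(1+\beps p)$, and we recover \eqref{eq:spk}. Here are two new cases.

\begin{corollary}\label{cor:ex}
(a) Let each input be received correctly with probability $a$, flipped with probability $b<a$, and erased otherwise. With $r=pa+\bar pb$,
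\[
C_1=\max_{0<p\le\frac12}\frac{I(p)+r\,I(\min\{p,\bar pb/r\})}{1+r}.
\]
(b) Let $Y=2X-1+N$ with $N\sim\mathcal N(0,\sigma^2)$. Put $J(u)=I(e^u/(1+e^u))$ and $k(u)=\frac{\sigma}{\sqrt{8\pi}}\exp(-\frac{\sigma^2u^2}8-\frac1{2\sigma^2})$. Then
\[
C_1=\max_{s\le0}\frac{J(s)\cosh\frac s2+\int_{-\infty}^sJ(u)\cosh\frac u2\,m_s(u)\,du}{\cosh\frac s2+\int_{-\infty}^s\cosh\frac u2\,m_s(u)\,du},
\]
where $m_s$ is the unique integrable solution on $(-\infty,s)$ of
\[
m_s(u)=k(u+s)+\int_{-\infty}^sk(u+u')m_s(u')\,du'.
\]
\end{corollary}

Parts (a) and (c) of Lemma \ref{lem:prop} and the corollary are proved in Appendix \ref{app:prop}. Part (b) is proved in Section \ref{sec:sol}.

Now let $\mathcal Y$ be finite, and let $\xi_1>\dots>\xi_r$ be the distinct finite positive values of $\ell(y)+2\logit p^*$.

\begin{algo}\label{alg:euclid}
If $r=0$, halt. Otherwise start from $\Lambda=\xi_1$ and $A=\{\xi_1-\xi_i:2\le i\le r\}$. While $A$ has an element that is at most $\Lambda$, put $a=\min A$ and replace $(\Lambda,A)$ by
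\[
\big(\Lambda-a,\ \{a\}\cup\{b-a:b\in A,\ b>a\}\big).
\]
\end{algo}

\begin{theorem}\label{thm:finite}
For finite $\mathcal Y$, a finite-state input achieves $C_1$ if and only if Algorithm \ref{alg:euclid} halts. If it does not halt, every $Q$-graph bound is strictly larger than $C_1$. The algorithm halts whenever $|\mathcal Y|\le3$. It does not halt for
\begin{equation}\label{eq:four}
W_0=\tfrac1{1000}(1,1,1,997),\qquad W_1=\tfrac1{11}(6,3,2,0).
\end{equation}
\end{theorem}

Our last result concerns the BEC with $0<\eps<1$ and larger $d$. Let $\Delta=\{v\in[0,1]^{d+1}:\sum_{i=0}^dv_i\le1\}$ and
\begin{equation}\label{eq:U}
U_d=\max_{v\in\Delta}\frac{\beps\sum_{i=0}^d\eps^iH_b(v_i)}{\sum_{i=0}^d\eps^i(1+d\beps v_i)} .
\end{equation}
The maximizer is unique, and we denote it by $v^*$. The main theorem of \cite{RK22} asserts that $C_d=U_d$ for all $d$ and $\eps$.

\begin{theorem}\label{thm:bec}
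Consider the BEC with $0<\eps<1$ and $d\ge3$.
\begin{enumerate}
\item[(a)] $C_d\le U_d$, with equality if and only if
\begin{equation}\label{eq:crit}
v_0^*(1-v^*_{d-1})\le v^*_d .
\end{equation}
\item[(b)] Condition \eqref{eq:crit} holds if $\beps\le\frac1{2d^2\ln d}$, and fails if $\beps\ge\frac2{d^2\ln d}$.
\item[(c)] Let $\eps_d$ be the least $\eps$ satisfying \eqref{eq:crit}. For all $\eps<\eps_d$ close enough to $\eps_d$, the capacity is the number $\hat U_d$ defined by the one-dimensional Bellman equation \eqref{eq:L}. For these $\eps$, no finite-state input achieves $C_d$, and every $Q$-graph bound is strictly larger than $C_d$.
\end{enumerate}
\end{theorem}

That $C_d$ can be smaller than $U_d$ can be checked by hand. The density of ones is at most $1/(d+1)$, so $C_d\le\beps H_b(1/(d+1))$. For $d=255$ and $\eps=\frac12$ this gives $C_d<0.0128$. On the other hand, taking $v_i=\frac1{32}$ for $i<32$ and $v_i=0$ otherwise gives $U_d>0.0139$.

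\section{Feedback Capacity and Dynamic Programming}\label{sec:dp}
For any constrained input, $Y_t$ has density $q_{\delta_t}$ given $Y^{t-1}$. The events $\{X_{t-j}=1\}$, $0\le j\le d$, are disjoint, and a one is followed by $d$ zeros. Bayes' rule therefore gives
\begin{equation}\label{eq:adm}
\delta_t+\sum_{j=1}^{\min(d,t-1)}\frac{\delta_{t-j}\,w_1(Y_{t-j})}{q_{\delta_{t-j}}(Y_{t-j})}\prod_{s=t-j+1}^{t-1}\frac{w_0(Y_s)}{q_{\delta_s}(Y_s)}\le1 ,
\end{equation}
where the $j$th summand is $\Pr(X_{t-j}=1\mid Y^{t-1})$. A \emph{policy} is a sequence of functions $\delta_t(Y^{t-1})\ge0$ that satisfies \eqref{eq:adm} almost surely. Its \emph{rate} is $\liminf_n\frac1n\sum_{t\le n}\E I(\delta_t)$. The following characterization is standard; see \cite{Yang,Trapdoor} for finite alphabets.

\begin{lemma}\label{lem:policy}
Every policy is induced by a constrained input process, and $C_d=\lim_n\Sigma_n/n$, where $\Sigma_n$ is the supremum of $\sum_{t\le n}\E I(\delta_t)$ over policies.
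\end{lemma}
\begin{proof}
For a code, $I(M;Y^n)=\sum_{t\le n}\E I(\delta_t)$. Fano's inequality gives $C_d\le\limsup\Sigma_n/n$.

Given a policy, take independent uniform variables $\Theta_t\in[0,1]$, and let $\pi_t$ be one minus the sum over $j$ in \eqref{eq:adm}. Send $X_t=1$ if the previous $d$ inputs are zero and $\Theta_t\pi_t<\delta_t$, and send zero otherwise. By induction, this input induces the policy. Use it for $n$ steps and append $d$ zeros. Repeating this block creates an unconstrained memoryless channel from $\Theta^n$ to $Y^n$, with $I(\Theta^n;Y^n)=\sum_{t\le n}\E I(\delta_t)$. The coding theorem for memoryless channels with general alphabets \cite{Gallager} gives $C_d\ge\Sigma_n/(n+d)$ for every $n$.
\end{proof}

The next lemma will rule out tight $Q$-graphs.

\begin{lemma}\label{lem:Q}
Let $\mathcal Y$ be finite. Suppose that a policy of rate $C_d$ satisfies $\liminf_n\frac1n\sum_{t\le n}\Pr(\delta_t=u)>0$ for infinitely many values $u$. Then every $Q$-graph bound is strictly larger than $C_d$.
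\end{lemma}
\begin{proof}
Let $T$ be uniform on $\{1,\dots,n\}$, and put $Q=Q_{T-1}$ and $\hat\delta=\E[\delta_T|Q]$. By the chain rule and Pinsker's inequality,
\[
I(X_T;Y_T|Q)=\E I(\delta_T)+\E D(q_{\delta_T}\|q_{\hat\delta})\ge\E I(\delta_T)+\tfrac12\|W_1-W_0\|_1^2\,\E(\delta_T-\hat\delta)^2 .
\]
Fix $|\mathcal Q|+1$ of the values $u$, with minimum spacing $\gamma$. Since $\hat\delta$ takes at most $|\mathcal Q|$ values, one of the fixed values is at distance at least $\gamma/2$ from all of them. The last term is thus bounded away from zero as $n\to\infty$. The laws of $(S,Q)$ before and after time $T$ differ by $O(1/n)$. Hence any limit of the laws of $(S,Q,X_T)$ is feasible for the bound and has $I(X;Y|Q)>C_d$.
\end{proof}

\section{Solution for a General Channel}\label{sec:sol}
Let $d=1$. For any policy put $z_0=1$ and $z_t=z(\delta_t,Y_t)=\Pr(X_t=0|Y^t)$. Then \eqref{eq:adm} reads $\delta_t\le z_{t-1}$. For a bounded Borel function $h$ on $[0,1]$, define
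\[
(Ph)(\delta)=\int q_\delta(y)\,h(z(\delta,y))\,d\mu(y).
\]
The action $\delta$ alone determines both the reward and the law of the next state. The current state only limits the action.

\subsection{The Bellman Equation}
\begin{theorem}\label{thm:bellman}
There exist $\rho>0$, $p^*\in(0,1)$ and a concave nondecreasing function $h:[0,1]\to[-\rho,0]$ with the following properties. The function $G=I-\rho+Ph$ is strictly concave, is continuous on $[0,1)$, and attains its maximum $0$ at $p^*$. Moreover,
\begin{equation}\label{eq:bellman}
h(z)=\max_{0\le\delta\le z}G(\delta)=G(\min\{z,p^*\}).
\end{equation}
\end{theorem}
\begin{proof}
If $V$ is concave, so is its perspective $(a,b)\mapsto(a+b)V(a/(a+b))$. Substituting $(a,b)=(\bar\delta w_0,\delta w_1)$ and integrating shows that $PV$ is concave. For $0<\beta<1$, the map
\[
V\mapsto\Big(z\mapsto\sup_{0\le\delta\le z}\{I(\delta)+\beta PV(\delta)\}\Big)
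\]
is therefore a contraction of the set of bounded concave nondecreasing functions. Its fixed point satisfies $0\le V_\beta\le(\ln2)/\bar\beta$ and $V_\beta(0)=\beta V_\beta(1)$. Put $\rho_\beta=\bar\beta V_\beta(1)\in[0,\ln2]$ and $h_\beta=V_\beta-V_\beta(1)$. Then $-\rho_\beta\le h_\beta\le0$ and
\[
h_\beta(z)=\sup_{\delta\le z}G_\beta(\delta),\qquad G_\beta=I-\rho_\beta+\beta Ph_\beta .
\]

By Helly's selection theorem, $\rho_\beta\to\rho$ and $h_\beta\to h$ pointwise along some sequence $\beta\uparrow1$. Bounded convergence gives $G_\beta\to G$ pointwise. The suprema also converge. Indeed, for $z>0$, concavity makes the convergence uniform on compact subsets of $(0,z)$. It also gives $G_\beta(\bar\eta\delta+\eta z/2)\ge G_\beta(\delta)-O(\eta)$ for $0<\eta<1$, uniformly in $\beta$ and $\delta\le z$. Hence $h(z)=\sup_{\delta\le z}G(\delta)$ and $\sup G=h(1)=0$.

If $\rho=0$, then $h=0$ and $G=I$, which contradicts $\sup G=0$. So $\rho>0$. Since $G\le I-\rho$, we have $G\le-\rho/2$ near both endpoints. Being strictly concave, $G$ is continuous on $(0,1)$ and has a unique maximizer $p^*$ there. This proves \eqref{eq:bellman}.

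Finally, under the input $\mathrm{Ber}(\delta)$ the variable $1-z(\delta,Y)$ has mean $\delta$. Since $h=0$ on $[p^*,1]$, Markov's inequality gives $0\ge Ph(\delta)\ge-\rho\delta/(1-p^*)$. So $G$ is continuous at $0$.
\end{proof}

\subsection{Evaluation of the Optimal Reward}
\begin{proof}[Proof of \eqref{eq:main} and Lemma \ref{lem:prop}(b)]
For any policy, define the \emph{loss} $\lambda_t=h(z_{t-1})-G(\delta_t)$. It is nonnegative, and vanishes exactly when $\delta_t=\min\{z_{t-1},p^*\}$. By the definition of $G$,
\begin{equation}\label{eq:step}
\E\big[I(\delta_t)+h(z_t)-h(z_{t-1})\,\big|\,Y^{t-1}\big]=\rho-\lambda_t .
\end{equation}
All terms are bounded. Thus, for every stopping time $T$ with finite mean,
\begin{equation}\label{eq:tele}
\E\sum_{t\le T}I(\delta_t)=\rho\,\E T-\E h(z_T)-\E\sum_{t\le T}\lambda_t .
\end{equation}
Taking $T=n$ in \eqref{eq:tele} and applying Lemma \ref{lem:policy} gives $C_1=\rho$.

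Now consider the \emph{threshold policy} $\delta_t=\min\{z_{t-1},p\}$. Its first input is $\mathrm{Ber}(p)$. As long as $z_t<p$, we have $\Pr(X_{t+1}=1|Y^t)=\Pr(X_t=0|Y^t)$, and the constraint forces $X_{t+1}=1-X_t$. Up to time $\tau=\tau_p$, this policy is therefore the alternating test. By Lemma \ref{lem:prop}(a), $\E\tau<\infty$. Since $\delta_{t+1}=z_t$ for $1\le t<\tau$, equation \eqref{eq:I} yields
\[
\E\sum_{t\le\tau}I(\delta_t)=H_b(p)-\E H_b(z_\tau)=I(B;Y^\tau).
\]
Apply \eqref{eq:tele} with $T=\tau$, and note that $\lambda_1=-G(p)$.
\begin{itemize}
\item If $p=p^*$, all losses vanish and $h(z_\tau)=0$. So $R(p^*)=\rho$.
\item If $p>p^*$, then $h(z_\tau)=0$ and $\lambda_1>0$. So $R(p)<\rho$.
\item If $p<p^*$, then $h(z_\tau)\ge h(p)=-\lambda_1$, strictly so when $z_\tau>p$. This event has positive probability, because $H_b(p)-\E H_b(z_\tau)\ge I(p)>0$. So $R(p)<\rho$.
\end{itemize}
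This proves \eqref{eq:main} and the uniqueness of the maximizer.

Next, $0=G(p^*)\le I(p^*)-\rho$. The function $Ph$ is concave and nonpositive and vanishes at $0$, so it is nonincreasing. If $I'(p^*)$ were negative, $G$ would be positive just to the left of $p^*$. Hence $I'(p^*)\ge0$.
\end{proof}

\section{A Capacity-Achieving Coding Scheme}\label{sec:code}
The scheme imitates the optimal threshold policy on the set of messages. It has parameters $\eta\in(0,1)$ and $k\ge1$. Both terminals maintain the exact posterior of $M$ given all outputs. A message is \emph{eligible} if it produced a zero at the previous time. Initially all messages are eligible.

\begin{algo}\label{alg:code}
Repeat the following until the decoder accepts.
\begin{enumerate}
\item \emph{Labelling step.} If no message has posterior above $\eta$, go through the eligible messages in a fixed order. Label them $1$ for as long as the total posterior labelled $1$ stays at most $p^*$. Label all other messages $0$. Send the label of $M$.
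\item \emph{Confirmation.} Otherwise, let $\hat m$ be the first message with posterior above $\eta$. Send a zero, followed by $k$ copies of the pair $(x,0)$, where $x=\mathbf 1\{M=\hat m\}$. The decoder accepts $\hat m$ if the maximum-likelihood estimate of $x$ from its $k$ copies is $1$.
\end{enumerate}
\end{algo}

Only eligible messages are labelled $1$, and each confirmation begins and ends with a zero. The constraint is therefore satisfied.

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Let $\omega$ be the modulus of continuity of $G$ on $[0,p^*]$, and take $\eta$ so small that $\omega(\eta)<C_1$. In a labelling step,
\[
\min\{z_{t-1},p^*\}-\eta\le\delta_t\le\min\{z_{t-1},p^*\},
\]
so $\lambda_t\le\omega(\eta)$. Every run of labelling steps starts from $z=1$, where $h$ is maximal. The increments of $h$ along a run thus have a nonpositive sum. Let $N_n$ count the labelling steps up to time $n$, with zeros sent after acceptance. Summing \eqref{eq:step} over these steps gives
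\[
(C_1-\omega(\eta))\,\E N_n\le\sum_{t\le n}\E I(\delta_t)=I(M;Y^n)\le\ln|\mathcal M|,
\]
where $\mathcal M$ is the message set.

By the Bhattacharyya bound, the estimate of $x$ is wrong with probability at most $Z^k$ under either hypothesis. Given the past, each confirmation is therefore accepted with probability at least $\eta(1-Z^k)$. The expected number of confirmations is at most $1/(\eta(1-Z^k))$. Consequently,
\[
\E[\text{length}]\le\frac{\ln|\mathcal M|}{C_1-\omega(\eta)}+\frac{2k+1}{\eta(1-Z^k)},\qquad
\Pr(\text{error})\le\frac{Z^k}{\eta(1-Z^k)} .
\]
Choose $\eta$ small, then $k$ large, and then $|\mathcal M|$ large. The rate approaches $C_1$ and the error probability approaches zero.

If the laws are not mutually absolutely continuous, there are a symbol $x_0$ and a set $E$ with $W_{x_0}(E)>0=W_{1-x_0}(E)$. Take $k=1$, send $x=x_0$ exactly when $M=\hat m$, and accept only if the corresponding output lies in $E$. A wrong message is then accepted with probability zero. The expected number of confirmations is at most $1/(\eta W_{x_0}(E))$, so the rate still approaches $C_1$.
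\end{proof}

\section{Finite-State Optimality}\label{sec:finite}
In this section we prove Theorem \ref{thm:finite}. Discard outputs that have probability zero under both inputs. Let $\Omega$ be the set of values of $\delta_t$ that occur under the optimal threshold policy.

\textbf{Reduction to $\Omega$.} If $\Omega$ is finite, that policy is finite-state. Suppose that $\Omega$ is infinite. The policy returns to $p^*$ in finite mean time, so every element of $\Omega$ has positive frequency. By Lemma \ref{lem:Q}, no $Q$-graph bound is tight.

Consider also any policy with values in a finite set $\mathcal F$. Its states $z_t$ lie in a finite set, so every nonzero loss is at least some $\gamma>0$. By Lemma \ref{lem:prop}(a), from each of these states there is an output word of positive probability that leads the threshold rule first to $p^*$ and then to a value outside $\mathcal F$. Along this word the policy must depart from the rule. Hence there are $K$ and $\gamma'>0$ such that $\E\sum_{s=t}^{t+K}\lambda_s\ge\gamma'$ for all $t$. By \eqref{eq:tele}, the rate is less than $C_1$.

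\textbf{Structure of $\Omega$.} Use the coordinate $x=\logit p^*-\logit\delta\ge0$. Since $\logit z(\delta,y)=-\logit\delta-\ell(y)$, the threshold policy evolves by
\[
x\mapsto\max\{0,\ \ell(y)+2\logit p^*-x\}.
\]
This is a Lindley-type recursion of the kind studied in \cite{Vlasiou}. An output with $\ell(y)=\infty$ leads to $\delta=0$ and then back to $p^*$, so it adds only one value. Apart from this value, $\Omega$ corresponds to the smallest set $\Omega'\ni0$ that is closed under the reflections $x\mapsto\xi_i-x$ of $[0,\xi_i]$. If $r=0$, then $\Omega'=\{0\}$.

Let $r\ge1$. Define a graph on $[0,\Lambda]$ by joining $x$ and $x+b$ whenever $b\in A$ and both points lie in the interval. Let $O=O(\Lambda,A)$ be the component of $0$. For the initial pair $(\Lambda,A)$, reflection $i$ followed by reflection $1$ is translation by $\xi_1-\xi_i$ on $[0,\xi_i]$. The reflections are involutions, so $\Omega'=O\cup(\Lambda-O)$. It remains to decide when $O$ is finite.

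\textbf{One step of the algorithm.} Let $O'$ be the component of $0$ after a step with $a=\min A\le\Lambda$. We claim that
\begin{equation}\label{eq:O}
O'=O\cap[0,\Lambda-a],\qquad O\subseteq O'\cup(O'+a).
\end{equation}
A new edge $\{x,x+b-a\}$ is replaced in the old graph by the path through $x+b\le\Lambda$. So $O'\subseteq O$.

Conversely, put $\psi(x)=x$ for $x\le\Lambda-a$ and $\psi(x)=x-a$ otherwise. For an old edge $\{x,x+b\}$ we have $x\le\Lambda-a$, so $\psi(x)=x$. In the new graph, the point $x+b-a$ is equal or adjacent to both $x$ and $\psi(x+b)$. Thus $\psi(O)\subseteq O'$, which proves \eqref{eq:O}.

If the algorithm halts, the last component is $\{0\}$, and \eqref{eq:O} shows that $O$ is finite. If it does not halt, each subtracted number $a$ is a neighbour of $0$ in its graph, and so lies in the original $O$. These numbers are positive and their sum is at most $\xi_1$. Hence $O$ is infinite.

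\textbf{Three and four outputs.} If $|\mathcal Y|\le3$, Lemma \ref{lem:prop}(c) gives $r\le2$. Then $|A|\le1$ and the algorithm halts.

For the channel \eqref{eq:four}, a uniform input can be guessed with error probability $0.0015$. Sending it at every other time gives
\[
H_b(p^*)\ge C_1\ge\tfrac12\big(\ln2-H_b(0.0015)\big)>0.34>H_b(0.1).
\]
So $p^*>0.1$ and $\xi_3>\ln\frac{2000}{11\cdot81}>\ln2$. Thus $A=\{\ln2,\ln3\}$ and $\Lambda>\ln6$. The rotation $x\mapsto x+\ln2\pmod{\ln6}$ moves along edges of the graph, and its orbit is infinite because $\ln2/\ln6$ is irrational. This completes the proof of Theorem \ref{thm:finite}.

\section{The $(d,\infty)$-RLL Erasure Channel}\label{sec:bec}
Throughout this section $d\ge3$ and $I(\delta)=\beps H_b(\delta)$. We prove Theorem \ref{thm:bec}(a) here. Parts (b) and (c) are proved in Appendices \ref{app:range} and \ref{app:inf}.

\subsection{Blocks and Windows}
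The $d$ inputs after a received one are zero. Call all other times \emph{active}. Consider a \emph{window} of $d+1$ consecutive active times $t,\dots,t+d$. Its first $d$ outputs lie in $\{0,?\}$. Multiply \eqref{eq:adm} at time $t+d$ by the product of $\bar\delta_s$ over the zeros among these outputs. After rearranging, we obtain
\begin{equation}\label{eq:window}
\sum_{j=0}^d\delta_{t+j}\prod_{i<j:\,Y_{t+i}=0}\bar\delta_{t+i}\le1 .
\end{equation}
At the start of a run of active times, \eqref{eq:adm} gives a truncation of this inequality. So \eqref{eq:window}, for all windows, characterizes policies.

Cut time into \emph{blocks}. A block ends after $d+1$ erasures or at its first unerased output. If that output is a one, the $d$ forced zeros are included in the block. Given the past, a policy acts in a block through a vector $v\in\Delta$, where $v_i$ is used after $i$ erasures. We call $i$ the \emph{phase}. The expectation of $\sum_t(I(\delta_t)-\rho)$ over the block is
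\[
F_\rho(v)=\sum_{i=0}^d\eps^i\varphi(v_i),\qquad\varphi(u)=\beps H_b(u)-\rho(1+d\beps u).
\]
Thus $U_d$ is the value of $\rho$ at which $\max_\Delta F_\rho=0$. Strict concavity shows that $v^*$ is unique, and it is continuous in $\eps$. Its entries are positive, because $H_b'(0+)=\infty$. The optimality conditions are
\begin{equation}\label{eq:kkt}
H_b'(v_i^*)=dU_d+\kappa\eps^{-i},\qquad\kappa\ge0,\qquad\kappa\Big(1-\sum_iv_i^*\Big)=0 .
\end{equation}
In particular, $\frac12>v_0^*\ge\dots\ge v_d^*$, and these inequalities are strict if $\kappa>0$.

The scheme of \cite{RK22} uses $v^*$ in every block. However, when a zero ends a block, the messages that recently sent an erased one must still send zeros. Too few messages may then be available for the next block.

\begin{lemma}\label{lem:window}
If \eqref{eq:crit} holds, using $v^*$ in every block satisfies \eqref{eq:window}. If also $\kappa>0$, the inequality is strict for every window with a zero among its first $d$ outputs, except possibly the window that starts in phase $0$ with outputs $?^{d-1}0$.
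\end{lemma}
\begin{proof}
Write $v=v^*$. Without a zero, the left side of \eqref{eq:window} is $\sum_iv_i\le1$. Otherwise, let the first zero occur in phase $l$, followed by $n\in\{1,\dots,d\}$ more terms. Each of these terms is at most $\bar v_lv_0$. The phases $l+1,\dots,l+n$ modulo $d+1$ are exactly those missing from the earlier terms. So it suffices to show that $\bar v_lv_0\le v_j$ for each such phase $j$.

If $l<d$, then $\bar v_lv_0\le\bar v_{d-1}v_0\le v_d\le v_j$. If $l=d$, then $j\le d-1$ and
\[
\bar v_dv_0\le v_d+v_0(v_{d-1}-v_d)\le v_{d-1}\le v_j .
\]
When $\kappa>0$, one of these comparisons is strict unless $l=d-1$ and $n=1$.
\end{proof}

\subsection{An Upper Bound from a One-Dimensional Program}
By \eqref{eq:window}, after a block with vector $v$ and outputs $?^{d+1}$ or $?^{d-1}0$, the first entry of the next vector is at most
\[
c'(v)=1-\sum_{i=1}^dv_i\qquad\text{or}\qquad c''(v)=\frac{1-\sum_{i=0}^{d-1}v_i}{1-v_{d-1}},
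\]
respectively. We call this number the \emph{cap} of the next block. All other blocks have cap $1$. Keeping only these constraints between blocks leads to the equation
\begin{equation}\label{eq:L}
\begin{split}
L(c)&=\max_{v\in\Delta,\ v_0\le c}\Psi(v),\qquad 0\le c\le1,\\
\Psi(v)&=F_\rho(v)+\eps^{d+1}L(c'(v))+\eps^{d-1}\beps\,\bar v_{d-1}L(c''(v)),
\end{split}
\end{equation}
where the last term is zero if $v_{d-1}=1$. Since $\eps^{d+1}+\eps^{d-1}\beps<1$, the right side is a contraction. It preserves continuous concave nondecreasing functions, the last term being a perspective. So \eqref{eq:L} has a unique continuous solution, which is concave and nondecreasing in $c$ and continuous in $(\eps,\rho,c)$.

The value $L(1)$ is strictly decreasing in $\rho$. It is positive at $\rho=0$ and nonpositive at $\rho=U_d$. We define $\hat U_d\in(0,U_d]$ as the value of $\rho$ at which $L(1)=0$. It is continuous in $\eps$. From now on $\rho=\hat U_d$, so that $L\le0$.

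For any policy, define the loss of a block with cap $c$ and vector $v$ as $L(c)-\Psi(v)\ge0$. Blocks have length at most $2d+1$, so telescoping as in \eqref{eq:tele} gives
\begin{equation}\label{eq:blocks}
\sum_{t\le n}\E I(\delta_t)=n\hat U_d-\E[\text{total loss of the blocks begun by time }n]+O(1),
\end{equation}
uniformly over policies. By Lemma \ref{lem:policy}, $C_d\le\hat U_d\le U_d$.

\begin{proof}[Proof of Theorem \ref{thm:bec}(a)]
If \eqref{eq:crit} holds, Lemma \ref{lem:window} provides a policy of rate $U_d$. Conversely, let $C_d=U_d$. Then $\rho=U_d$, and all three terms of $\Psi$ are nonpositive. Hence $L(c)=0$ is possible only if the maximizer in \eqref{eq:L} is $v^*$, with $v_0^*\le c$ and $L(c''(v^*))=0$. Applying this first to $c=1$ and then to $c=c''(v^*)$ gives $v_0^*\le c''(v^*)$. If $\kappa>0$, then $\sum_iv_i^*=1$ and this is \eqref{eq:crit}. If $\kappa=0$, all entries of $v^*$ are equal and \eqref{eq:crit} is immediate.
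\end{proof}

\section{Conclusions}\label{sec:con}
Under the $(1,\infty)$-RLL constraint, the feedback capacity of every binary-input memoryless channel is a maximum over one parameter, and an explicit scheme achieves it. The finite formulas for erasures and for binary outputs are cases in which the alternating test visits only finitely many beliefs.

For the BEC with $d\ge3$, we determined the capacity when \eqref{eq:crit} holds and on an interval just below $\eps_d$. We did not determine it for the remaining erasure probabilities, where our result is the bound $C_d\le\hat U_d<U_d$. Theorem \ref{thm:bec}(c) shows that a solution for all $\eps$ cannot come from finite $Q$-graphs alone.

\appendices
\section{Proofs of Lemma \ref{lem:prop}(a), (c) and Corollary \ref{cor:ex}}\label{app:prop}
\begin{proof}[Proof of Lemma \ref{lem:prop}(a)]
Continue the alternating transmission forever, with $B\sim\mathrm{Ber}(\delta)$. Then $\E\sqrt{z_n\bar z_n}=\sqrt{\delta\bar\delta}\,Z^n\le Z^n/2$. Hence
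\[
\Pr(X_n=0,\ z_n<p)=\E\big[z_n\mathbf 1\{z_n<p\}\big]\le\sqrt{p/\bar p}\;\E\sqrt{z_n\bar z_n}\le\tfrac12\sqrt{p/\bar p}\,Z^n .
\]
One of $X_n$ and $X_{n+1}$ is zero. So $\tau_p>n+1$ implies this event at time $n$ or at time $n+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prop}(c)]
Write $p=p^*$, and suppose that $\ell(y)>-2\logit p$ for all $y$. Some output has $\ell(y)<0$, so $p>\frac12$. Differentiation gives
\[
I'(p)=\sum_{y:\,w_1\ne w_0}(w_1-w_0)\ln\frac{m}{q_p},\qquad\ln m=\frac1{w_1-w_0}\int_{w_0}^{w_1}\ln u\,du .
\]
Concavity of the logarithm yields $\sqrt{w_0w_1}\le m\le(w_0+w_1)/2$. If $w_1>w_0$, then $q_p>(w_0+w_1)/2\ge m$. If $w_1<w_0$, then $s=\sqrt{w_1/w_0}$ lies in $(\bar p/p,1)$, and
\[
q_p-\sqrt{w_0w_1}=w_0(1-s)(\bar p-ps)<0 .
\]
Every term of $I'(p)$ is therefore negative, contrary to part (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Both channels are symmetric, so we may take $p\le\frac12$.

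(a) A zero or an erasure gives $z_1\ge\bar p\ge p$. A one has probability $r$ and gives $z_1=\bar pb/r$. If $z_1<p$, the smallest possible value of $z_2$ comes from another one, and it equals $p$. So $\tau_p\le2$, and \eqref{eq:series} gives the formula. If $z_1\ge p$, then $\tau_p=1$, and both expressions equal $I(p)$.

(b) Here $\ell(y)=2y/\sigma^2$ has density $k(u)e^{u/2}$ under $W_1$ and $k(u)e^{-u/2}$ under $W_0$. If $\logit\delta=u$, then $u'=\logit z(\delta,Y)=-u-\ell(Y)$ has density
\[
k(u+u')\,\frac{\cosh(u'/2)}{\cosh(u/2)} .
\]
Let $s=\logit p$. The hyperbolic factors telescope along a path. The expected occupation density of $\logit z_n$, for $1\le n<\tau_p$, is therefore $m_s(u)\cosh(u/2)/\cosh(s/2)$, where $m_s$ is the Neumann series of the stated equation. This series is the only integrable solution, because $\int k=e^{-1/(2\sigma^2)}<1$. Substitute into \eqref{eq:series}.
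\end{proof}

\section{Proof of Theorem \ref{thm:bec}(b)}\label{app:range}
Write $v=v^*$ and $s_i=H_b'(v_i)=\ln(\bar v_i/v_i)>0$. By \eqref{eq:kkt}, $K:=s_d-s_0=\kappa(\eps^{-d}-1)$.

\textbf{Sufficiency.} Let $\beps\le1/(2d^2\ln d)$. We may assume that $\kappa>0$. Then $v_0\ge1/(d+1)$, so $\kappa\le s_0\le\ln d$ and
\[
K\le\ln d\cdot\frac{d\beps}{1-d\beps}\le\frac1{2d-1/\ln d}\le\frac1{d+2}\le\ln\Big(1+\frac1{d+1}\Big).
\]
Since $v_0/v_d\le e^K$ and $v_{d-1}\ge v_d$, we get $v_0\bar v_{d-1}/v_d\le e^K-v_0\le1$. This is \eqref{eq:crit}.

\textbf{Necessity.} Assume \eqref{eq:crit}. Then $1\ge v_0+dv_d\ge v_0+dv_0\bar v_0$, so
\begin{equation}\label{eq:v0}
v_0\le1/d .
\end{equation}
Also $\bar v_0\bar v_{d-1}\ge1-v_{d-1}-v_d\ge(d-1)v_{d-1}$. Using \eqref{eq:crit} once more,
\begin{equation}\label{eq:Kup}
e^K=\frac{v_0\bar v_d}{\bar v_0v_d}\le1+\frac{v_{d-1}}{\bar v_0\bar v_{d-1}}\le\frac d{d-1}.
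\end{equation}

We now bound $K$ from below. Put $b=d\ln(1+1/d)<1<\ln d$. The tangent to $H_b$ at $1/(d+1)$ gives $H_b(u)\le u\ln d+b/d$. Substituting in \eqref{eq:U} and using \eqref{eq:v0},
\[
\ln d-dU_d\ge\frac{\ln d-b\beps}{1+\beps}>0 .
\]
The function $1/(1+e^s)$ is convex and decreasing for $s\ge0$, and $\sum_iv_i\le1$. So the average of the $s_i$ is at least $\ln d$. By \eqref{eq:kkt},
\[
K\ge(\ln d-dU_d)\frac{(d+1)(1-\eps^d)}{\sum_{i=0}^d\eps^i}\ge(\ln d-dU_d)\,\beps(d+\beps).
\]
The last step uses $1-\eps^d=\beps\sum_{i<d}\eps^i$ and $\sum_{i\le d}\eps^i\ge(d+1)\eps^{d/2}\ge(d+1)\eps^{d-1}$. Together with \eqref{eq:Kup}, this gives
\begin{equation}\label{eq:g}
g(\beps)\le\ln\frac d{d-1},\qquad g(x):=\frac{x(d+x)(\ln d-bx)}{1+x}.
\end{equation}

Let $x_0=2/(d^2\ln d)<0.203$. Since $d\ln\frac d{d-1}\le3\ln\frac32<1.22$,
\[
g(x_0)\ge\frac2d\cdot\frac{1-x_0}{1+x_0}>\frac{1.32}d>\ln\frac d{d-1}.
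\]
Moreover, $g(1)=(d+1)(\ln d-b)/2$. This exceeds $0.47$ for $d=3$, and is at least $\frac52(\ln4-1)>0.96$ for $d\ge4$. In both cases $g(1)>\ln\frac32\ge\ln\frac d{d-1}$. As $g$ is log-concave on $(0,1]$, inequality \eqref{eq:g} fails throughout $[x_0,1]$. Hence $\beps<x_0$.

\section{Proof of Theorem \ref{thm:bec}(c)}\label{app:inf}
By part (b) and continuity, $\eps_d$ exists, $\eps_d>0.79$, and \eqref{eq:crit} is an equality at $\eps_d$. In this appendix $v^*$ and $\kappa$ refer to $\eps=\eps_d$. Equality in \eqref{eq:crit} implies $\kappa>0$, so $\sum_iv_i^*=1$. Put $c^*=v_0^*$. Then $c'(v^*)=c''(v^*)=c^*$, and $c^*\le\frac13$ by \eqref{eq:v0}.

The function $\Psi$ is strictly concave. So \eqref{eq:L} has a unique maximizer $v(c)$, which is continuous in $(\eps,c)$. At $\eps=\eps_d$, the proof of part (a) shows that $v(c)=v^*$ and $L(c)=0$ for $c\ge c^*$. Let $c_0=v_0(1)$. By concavity, $v(c)=v(1)$ and $L(c)=0$ for $c\ge c_0$, while $v_0(c)=c$ for $c\le c_0$.

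Below, $(\eps,c)$ lies in a sufficiently small neighbourhood of $(\eps_d,c^*)$. Then $v(c)$ is as close to $v^*$ as we wish, and $c_0$, $c'(v(c))$ and $c''(v(c))$ are as close to $c^*$ as we wish.

\textbf{Step 1: The entries of $v(c)$ sum to one, and $L$ is differentiable near $c^*$.}
Suppose that $\tilde c\le c_0$ and that the entries of $v=v(\tilde c)$ sum to one. For $c$ near $\tilde c$, replace $(v_0,v_1)$ by $(c,v_1+\tilde c-c)$. This changes $c'$ from $\tilde c$ to $c$. Since $d\ge3$, it changes neither $v_{d-1}$ nor $c''$. Hence
\[
(1-\eps^{d+1})\big(L(c)-L(\tilde c)\big)\ge\varphi(c)-\varphi(\tilde c)+\eps\big[\varphi(v_1+\tilde c-c)-\varphi(v_1)\big].
\]
The concave function $L$ is thus touched from below at $\tilde c$ by a smooth function, so it is differentiable at $\tilde c$.

This applies at $(\eps_d,c^*)$, where it gives $L'(c^*)=0$. By concavity and continuity in $\eps$, the one-sided derivatives of $L$ at $c$ tend to zero as $(\eps,c)\to(\eps_d,c^*)$. If the entries of $v(c)$ summed to less than one, we could increase $v_d$. This would change $\Psi$ at the rate $\eps^d\varphi'(v_d)-\eps^{d+1}L'_-(c')$, which is close to $\beps\kappa>0$. So the entries sum to one.

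It follows that $L$ is differentiable on a fixed neighbourhood of $c^*$, and $L'(c_0)=0$. We also have
\[
c'(v(c))=v_0(c),\qquad f(c):=c''(v(c))=\frac{v_d(c)}{1-v_{d-1}(c)} .
\]

\textbf{Step 2: If $\eps<\eps_d$, then $f(c_0)<c_0$.}
Otherwise, $L$ and $L'$ vanish at both $c'(v(1))$ and $c''(v(1))$. Then $\Psi$ and $F_\rho$ have the same value $0$ and the same gradient at $v(1)$. So $v(1)$ maximizes $F_\rho$ on $\Delta$, and is therefore the maximizer in \eqref{eq:U}. The inequality $f(c_0)\ge c_0$ is then \eqref{eq:crit}, contradicting $\eps<\eps_d$.

\textbf{Step 3: For $\tilde c<c\le c_0$,}
\begin{equation}\label{eq:contract}
0<f(\tilde c)-f(c)<c-\tilde c .
\end{equation}
On the slice $v_0=c$, $\sum_iv_i=1$, the cap $c'$ is constant. With $r=f(c)$, the first-order conditions say that
\[
\eps^i\big(H_b'(v_i)-d\rho\big)+\eps^{d-1}\Big[\mathbf 1\{i=d-1\}\big(rL'(r)-L(r)\big)+\mathbf 1\{i=d\}L'(r)\Big]
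\]
has a common value $\nu$ for $1\le i\le d$. Take two distinct caps $c,\tilde c\le c_0$. Let $D$ denote the value of a quantity at $\tilde c$ minus its value at $c$. Name the caps so that $\theta:=-D\nu\ge0$.

Put $\sigma=-\eps^{d-1}D[L'(r)]$. Then $\sigma Dr\ge0$, and $\sigma=0$ if $Dr=0$. Since $L'$ is monotone and $D[rL'(r)-L(r)]=\int u\,dL'(u)$, we have $-\eps^{d-1}D[rL'(r)-L(r)]=\hat r\sigma$ for some $\hat r\in(0,1)$. By the mean value theorem,
\[
\alpha_iDv_i=\theta\quad(1\le i\le d-2),\qquad\alpha_{d-1}Dv_{d-1}=\theta-\hat r\sigma,\qquad\alpha_dDv_d=\theta-\sigma .
\]
Here $\alpha_i=\eps^i/(u_i\bar u_i)$ for some $u_i$ between the two values of $v_i$. With $a=v_{d-1}(\tilde c)$, we also have
\[
\bar a\,Dr=Dv_d+r\,Dv_{d-1}.
\]

If $\sigma<0$, then $Dv_{d-1}$ and $Dv_d$ are positive, so $Dr>0$. If $\hat r\sigma>\theta$, both are negative, so $Dr<0$. Each case contradicts $\sigma Dr\ge0$. Therefore $0\le\hat r\sigma\le\theta$. If $\theta=0$, all the differences vanish and $c=\tilde c$. So $\theta>0$. It follows that $Dr>0$: this is immediate if $\sigma=0$, and follows from the sign relation if $\sigma>0$.

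Finally, $c-\tilde c=\sum_{i\ge1}Dv_i$, with $Dv_i\ge0$ for $1\le i\le d-1$ and $Dv_d\le\theta/\alpha_d$. Since $a+r<1$,
\[
\bar a\,(c-\tilde c-Dr)\ge\frac{\bar a\theta}{\alpha_{d-2}}+(\bar a-r)Dv_{d-1}-a\,Dv_d\ge\theta\Big(\frac{\bar a}{\alpha_{d-2}}-\frac a{\alpha_d}\Big).
\]
In the limit $(\eps,c,\tilde c)\to(\eps_d,c^*,c^*)$, we have $a/\bar a\le\frac12$ and $\alpha_d/\alpha_{d-2}\ge\eps_d^2>0.62$. So the right side is positive. Thus $c-\tilde c>Dr>0$, which proves \eqref{eq:contract}.

\textbf{Step 4: The capacity is $\hat U_d$.}
Fix $\eps<\eps_d$ close to $\eps_d$, and put $c_{n+1}=f(c_n)$. By Steps 2 and 3, $c_1<c_0$ and $f$ maps $[c_1,c_0]$ into itself. This interval shrinks to $c^*$ as $\eps\uparrow\eps_d$. Use the vector $v(c)$ in every block of cap $c$. All caps are then equal to $1$ or lie in $[c_1,c_0]$, so all the vectors are close to $v^*$.

We check \eqref{eq:window}. After $d+1$ erasures the cap is $v_0(c)$, so the same vector is used again. A window without a zero therefore has sum one. The window that starts in phase $0$ with outputs $?^{d-1}0$ is satisfied by the definition of $c''$. The finitely many other types of window satisfy \eqref{eq:window} strictly at $v^*$, by Lemma \ref{lem:window}, and hence also nearby. We have thus defined a policy with no losses. By \eqref{eq:blocks}, $C_d=\hat U_d$.

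\textbf{Step 5: Infinitely many states are needed.}
By \eqref{eq:contract}, the numbers $|c_{n+1}-c_n|$ are positive and strictly decreasing. So the sequence $(c_n)$ takes infinitely many values. Under every policy, blocks of cap $1$ have positive frequency, since one follows each block whose first output is unerased. Starting from such a block, the outputs $(?^{d-1}0)^n$ lead the policy of Step 4 to $\delta_t=c_n$. Each $c_n$ therefore has positive frequency, and by Lemma \ref{lem:Q} no $Q$-graph bound is tight.

Now take a policy with values in a finite set $\mathcal F$, and choose $n$ with $c_n\notin\mathcal F$. Starting from a block of cap $1$ and following the outputs $(?^{d-1}0)^n$, the policy must use a vector different from $v(c)$ within $n+1$ blocks. The first such block is reached with probability bounded away from zero. Its loss is also bounded away from zero, since only finitely many caps and vectors are involved. By \eqref{eq:blocks}, the rate of the policy is less than $C_d$.

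\end{document}
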